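\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Law}{\xrightarrow{\mathcal{L}}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Leb}{Leb}

\title{\normalsize\bfseries A SHORT PROOF OF THE LIMIT THEOREM FOR\\
NODAL INTERSECTIONS ON THE $3$-TORUS}
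\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Notarnicola \cite{Not20} studied the volume of the common zero set of
$\ell\le3$ independent arithmetic random waves on the $3$-torus, extending work of
Benatar and Maffucci \cite{BM19} and of Cammarota \cite{Cam19} on a single wave. His main
theorem gives the mean, the asymptotic variance and the limit law. We give a short proof
from the same lattice point estimates. The Wiener chaos expansion is read off from the
expected nodal volume of a shifted wave, and the fourth chaos is diagonalised by the
addition theorem for spherical harmonics. The proof confirms the means and variances of
\cite{Not20}. It also shows that the limit laws stated there for $\ell=2,3$ are
incorrect, and gives the correct ones.

\medskip\noindent
\textbf{Keywords:} Arithmetic random waves, Nodal intersections, Wiener chaos, Kac--Rice formula\\
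\textbf{AMS MSC 2020:} 60G60, 60F05, 60D05, 35P20
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper concerns the high-energy fluctuations of three quantities attached to
independent arithmetic random waves (ARW) on $\TT^3=\R^3/\Z^3$: the nodal area of one
wave, the length of the curve on which two waves vanish, and the number of points at which
three waves vanish. They are the subject of Theorem 1.1 of \cite{Not20}. Our aim is to
prove that theorem, with a necessary correction to its last part, by a short argument that
treats the three cases together.

The starting point is that the chaotic projections of a functional $F$ of a Gaussian
vector $G$ are encoded in the Taylor expansion of $h\mapsto\E[F(G+h)]$. For a nodal volume,
this function is given explicitly by the Kac--Rice formula. Beyond standard Gaussian
analysis, we use only that formula and the arithmetic facts (A1) and (A2) below. No result
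of \cite{Not20} is used, and the case of one wave is not assumed.

\paragraph{Notation.}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ with an absolute constant $C$. The Euclidean
norm of a vector or matrix is $|\cdot|$, the $k$-dimensional Hausdorff measure is $\Hd_k$,
and $\fint$ is an average with respect to Lebesgue measure. On $\C^\ell$, the product
$a\cdot b=\sum a_jb_j$ is bilinear. The symbols $\hat\xi_1(k_1),\hat\xi_2(k_2),\dots$
denote independent centred chi-squared variables with $k_1,k_2,\dots$ degrees of freedom,
and $\hat\xi_i(0)=0$. \emph{All limits in $n$ are taken as $n\to\infty$ with
$n\not\equiv0,4,7\pmod 8$.}

\subsection{The model and earlier results}
\paragraph{Arithmetic random waves on $\TT^3$.}
Let $S_3$ be the set of positive integers that are sums of three squares. For $n\in S_3$, put
\[
E_n=4\pi^2n,\qquad \Lambda_n=\{\lambda\in\Z^3:|\lambda|^2=n\},\qquad
\Nn=\card\Lambda_n,\qquad \omega_\lambda=\lambda/\sqrt n .
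\]
The ARW of energy $E_n$ is
$T_n(x)=\Nn^{-1/2}\sum_{\lambda\in\Lambda_n}a_\lambda e^{2\pi i\lambda\cdot x}$. The
$a_\lambda$ are standard complex Gaussian variables ($\E|a_\lambda|^2=1$), independent
apart from the constraint $a_{-\lambda}=\overline{a_\lambda}$.

\paragraph{Lattice points on spheres.}
Let $\mathcal C_n(m)$ be the set of $m$-tuples in $\Lambda_n^m$ with sum zero. Let
$\mathcal X_n(4)\subset\mathcal C_n(4)$ consist of the quadruples in which no two entries
sum to zero. As in \cite{Cam19,Not20}, we rely on two published results.
\begin{enumerate}[label=(A\arabic*)]
\item (\cite{Duk88,DS90}; see also \cite[Section 2]{BM19}.) We have $\Nn\to\infty$, and
$\Nn^{-1}\sum_\lambda\delta_{\omega_\lambda}$ converges weakly to the uniform probability
measure on $S^2$.
\item (\cite[Theorems 1.6 and 1.7]{BM19}.) We have
$\card\mathcal X_n(4)\ll\Nn^{7/4+o(1)}$ and $\card\mathcal C_n(6)\ll\Nn^{11/3+o(1)}$.
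\end{enumerate}
Of (A2) we need only $\card\mathcal X_n(4)=o(\Nn^2)$ and $\card\mathcal C_n(6)=o(\Nn^4)$.

\paragraph{Earlier work.}
The model goes back to \cite{ORW08,RW08}.

\smallskip\noindent\underline{\textit{Dimension two.}}
Krishnapur, Kurlberg and Wigman \cite{KKW13} found the asymptotic variance of the nodal
length. Marinucci, Peccati, Rossi and Wigman \cite{MPRW16} found its limit laws. They
showed that the second chaos vanishes, which explains Berry's cancellation \cite{Ber02} in
this model, that the fourth chaos dominates, and that it is asymptotically a quadratic form
in Gaussian variables. Dalmao, Nourdin, Peccati and Rossi \cite{DNPR19} extended this to
the common zeros of two waves. We follow the same general plan.

\smallskip\noindent\underline{\textit{Dimension three.}}
For one wave, the variance is due to Benatar and Maffucci \cite{BM19} and the limit law to
Cammarota \cite{Cam19}; see \cite{MR25} for more general ensembles. For two and three waves,
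the only treatment we know is that of \cite{Not20}. Our references to it are to the arXiv text.

\subsection{The main result}
For $\ell\in\{1,2,3\}$, let $T_n^{(1)},\dots,T_n^{(\ell)}$ be independent copies of $T_n$, and set
\[
L_n^{(\ell)}=\Hd_{3-\ell}\big\{x\in\TT^3:T_n^{(1)}(x)=\dots=T_n^{(\ell)}(x)=0\big\},\qquad
\widetilde{L_n^{(\ell)}}=\frac{L_n^{(\ell)}-\E[L_n^{(\ell)}]}{\Var[L_n^{(\ell)}]^{1/2}} .
\]

\begin{Thm}\label{main}
\begin{enumerate}[label=\rm(\roman*)]
\item (Mean) For every $n\in S_3$,
\[
\E[L_n^{(1)}]=\frac{2\sqrt{E_n}}{\sqrt3\,\pi},\qquad
\E[L_n^{(2)}]=\frac{E_n}{3\pi},\qquad
\E[L_n^{(3)}]=\frac{E_n^{3/2}}{3\sqrt3\,\pi^2}.
\]
\item (Variance) As $n\to\infty$, $n\not\equiv0,4,7\pmod 8$,
\[
\Var[L_n^{(1)}]\sim\frac{8}{375\pi^2}\frac{E_n}{\Nn^2},\qquad
\Var[L_n^{(2)}]\sim\frac{316}{3375\pi^2}\frac{E_n^2}{\Nn^2},\qquad
\Var[L_n^{(3)}]\sim\frac{62}{675\pi^4}\frac{E_n^3}{\Nn^2}.
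\]
\item (Limit law) In the same limit,
\[
\widetilde{L_n^{(\ell)}}\Law
\begin{cases}
-\frac1{\sqrt{10}}\,\hat\xi_1(5), & \ell=1,\\[1mm]
5\sqrt{\frac{15}{79}}\,\Big(\frac1{50}\hat\xi_1(10)-\frac3{50}\hat\xi_2(5)-\frac16\hat\xi_3(3)\Big), & \ell=2,\\[2mm]
5\sqrt{\frac{2}{31}}\,\Big(\frac1{50}\hat\xi_1(25)-\frac1{10}\hat\xi_2(5)-\frac16\hat\xi_3(9)\Big), & \ell=3.
\end{cases}
\]
\end{enumerate}
\end{Thm}

\paragraph{Remarks.}
\textbf{(a)} Put $p=\ell(\ell-1)/2$ and
\begin{equation}\label{Xi}
\Xi_\ell=\frac1{50}\,\hat\xi_1\big(5(p+\ell-1)\big)-\frac{2\ell-1}{50}\,\hat\xi_2(5)
-\frac16\,\hat\xi_3(3p).
\end{equation}
Since $\Var\hat\xi_i(k)=2k$, we have $\Var\Xi_\ell=\frac{\ell}{250}+\frac{76p}{375}$. This
equals $\frac1{250},\frac{79}{375},\frac{31}{50}$ for $\ell=1,2,3$. Given (i), parts (ii)
and (iii) amount to the statement
\begin{equation}\label{goal}
\frac{\Nn}{2}\bigg(\frac{L_n^{(\ell)}}{\E[L_n^{(\ell)}]}-1\bigg)\Law\Xi_\ell,
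\qquad\text{with convergence of the variances.}
\end{equation}

\textbf{(b)} Parts (i) and (ii), and part (iii) for $\ell=1$, agree with
\cite[Theorem 1.1]{Not20}. Part (iii) for $\ell=2,3$ does not. In place of $\Xi_\ell$, that
theorem has
\[
\Xi'_\ell=-\frac1{50}\hat\xi_1(5\ell)-\frac1{25}\hat\xi_2(5p)+\frac1{25}\hat\xi_3(5p)
+\frac1{50}\hat\xi_4(5p)-\frac16\hat\xi_5(3p),
\]
with independent terms. The two variables have the same variance. However,
$\E[\hat\xi_i(k)^3]=8k$ gives
\[
\E[\Xi_\ell^3]-\E[(\Xi'_\ell)^3]=-\frac{4\,\ell(\ell-1)(2\ell-1)}{3125}.
\]
So Theorem \ref{main} shows that the limit laws printed in \cite{Not20} are false for $\ell=2,3$.

The discrepancy arises in the final diagonalisation, which is only sketched in
\cite[Section 3.2.3]{Not20}. For $\ell=2$, the limiting quadratic form obtained there
agrees with ours. It contains
\[
-\tfrac1{50}\big(|G|^2+|G'|^2\big)-\tfrac2{25}\,G\cdot G',
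\]
where $G,G'$ are independent standard Gaussian vectors in $\R^5$. These two summands are
uncorrelated but not independent. Diagonalising them separately gives the first three
terms of $\Xi_2'$, whereas their sum has eigenvalues $\frac1{50}$ and $-\frac3{50}$. As a
further check, $\Xi_2'$ has $28$ degrees of freedom, while the form it should represent
involves only $21$ Gaussian variables.

\textbf{(c)} The proof is shorter than that of \cite{Not20} in four places.
\begin{itemize}[itemsep=0pt]
\item The Dirac mass is never approximated. We therefore need neither a continuity theorem
for nodal volumes nor the $L^2$-convergence of regularised volumes (Proposition \ref{chaos}).
\item The fourth-order coefficients of the Gramian determinant come from two linear
equations (Appendix \ref{appA}).
\item The fourth chaos is a single Fourier sum with a quadratic kernel. There are no
separate Hermite integrals to expand and no covariance matrix to diagonalise (Section \ref{fourth}).
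\item The higher chaoses are bounded by averaging over one ball. This replaces the
partition into singular and non-singular cubes and the estimates of diagram sums
(Proposition \ref{tail}).
\end{itemize}

\subsection{Related methods}
The map $h\mapsto\E[F(G+h)]$ is the classical $S$-transform; see \cite{Jan97}. Letendre and
Puchol \cite[Section 6.3]{LP19} already derived a chaos expansion of nodal volumes from a
Kac--Rice formula, in their case a weighted one. Orthogonal invariance has been used to
simplify such expansions by Notarnicola \cite{Not21}, through zonal polynomials, and by
Stecconi and Todino \cite{ST25} in codimension one. Gass \cite{Gas25} studies Euclidean
random waves in every codimension by a coordinate-free spectral method. The homogeneity in
each row that drives Appendix \ref{appA} is also exploited, in a different form, in
\cite{Not20}.

Proposition \ref{tail} combines Arcones' inequality \cite{Arc94} with an idea from
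\cite{ORW08,DNPR19,PR18}: use a local second moment where correlations are large, and
geometric decay in the order of the chaos where they are small.

\subsection{Plan of the paper}
Section \ref{sec2} collects the Gaussian tools, and Section \ref{sec3} proves Theorem
\ref{main}. Two elementary lemmas are proved in Appendices \ref{appA} and \ref{appB}.

\section{Wiener chaos and shifted expectations}\label{sec2}

\subsection{Background on Wiener chaos}
The following facts are standard \cite{Jan97}. Let $G$ be a standard Gaussian vector in a
finite-dimensional Euclidean space. Fix orthonormal coordinates, and let $H_\alpha$ be the
multivariate Hermite polynomials. For a polynomial $R$, the \emph{Wick polynomial}
$\wick{R}$ is obtained by replacing each monomial $h^\alpha$ by $H_\alpha$. If
$F(G)=\sum_\alpha c_\alpha H_\alpha(G)$ is square-integrable, then the generating function
of the Hermite polynomials gives
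\begin{equation}\label{S}
\E[F(G+h)]=\E\big[F(G)\,e^{\langle G,h\rangle-|h|^2/2}\big]=\sum_\alpha c_\alpha h^\alpha
\qquad\text{for all }h.
\end{equation}
We use three properties.
\begin{enumerate}[label=(W\arabic*)]
\item The projection of $F(G)$ on the $q$-th chaos is $\proj_qF(G)=\wick{R_q}(G)$, where
$R_q$ is the part of degree $q$ of \eqref{S}. Its second moment is
$\sum_{|\alpha|=q}\alpha!\,c_\alpha^2$.
\item By \eqref{S}, $\wick R$ is the only polynomial with $\E[\wick R(G+h)]=R(h)$ for all
$h$. Hence $\wick{R\circ\pi}(G)=\wick R(\pi G)$ if $\pi$ is linear and $\pi G$ is standard
Gaussian. Also, $\wick{RR'}=\wick R\;\wick{R'}$ if $R$ and $R'$ involve disjoint sets of
coordinates.
\item (Arcones' inequality.) Let $Y,Y'$ be jointly Gaussian standard vectors, let
$C=\E[Y(Y')^T]$, and let $f=\wick R$ with $R$ homogeneous of degree $q$. Then
\[
|\E[f(Y)f(Y')]|\le\|C\|_{\rm op}^q\,\E[f(Y)^2].
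\]
Indeed, write $R(y)=\langle\tau,y^{\otimes q}\rangle$ with $\tau$ a symmetric tensor. By
Wick's theorem, the two expectations are $q!\langle\tau,C^{\otimes q}\tau\rangle$ and
$q!|\tau|^2$.
\end{enumerate}

\subsection{The Kac--Rice density of a shifted field}
For a matrix $A$, put $\Phi(A)=\det(AA^T)^{1/2}$. We use the Kac--Rice formula in the form
of \cite[Theorem 2.2]{AAL25}; see also \cite[Chapter 6]{AW09}. Let $U\subset\R^D$ be open
and $d\le D$. Let $W:U\to\R^d$ be a Gaussian field, not necessarily centred, with $C^1$
paths and such that each $W(x)$ has a density $p_{W(x)}$. Then, for every Borel set
$B\subset U$,
\begin{equation}\label{KR}
\E\big[\Hd_{D-d}(W^{-1}(0)\cap B)\big]
=\int_B\E\big[\Phi(\nabla W(x))\,\big|\,W(x)=0\big]\,p_{W(x)}(0)\,dx .
\end{equation}

Let $X$ be an $\ell\times3$ matrix of independent standard Gaussian variables. For
$u\in\R^\ell$ and $A\in\R^{\ell\times3}$, define
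\[
m_\ell=\frac{\E[\Phi(X)]}{(2\pi)^{\ell/2}},\qquad
g(A)=\frac{\E[\Phi(X+A)]}{\E[\Phi(X)]},\qquad
\psi(u,A)=e^{-|u|^2/2}g(A).
\]
By Gram--Schmidt, $\Phi(X)$ is a product of $\ell$ independent chi variables with
$3,\dots,4-\ell$ degrees of freedom. Chi variables with $3,2,1$ degrees of freedom have
means $2\sqrt{2/\pi}$, $\sqrt{\pi/2}$, $\sqrt{2/\pi}$, so
\begin{equation}\label{m}
m_1=2/\pi,\qquad m_2=1/\pi,\qquad m_3=1/\pi^2 .
\end{equation}
By \eqref{S}, the function $\psi$ is entire. Let $\psi_q$ be its homogeneous Taylor term of
degree $q$. Let $f_q=\wick{\psi_q}$, and let $\|f_q\|$ be its $L^2$ norm for the standard
Gaussian measure on $\R^\ell\times\R^{\ell\times3}$. The next lemma is proved in Appendix
\ref{appA}.

\begin{Lem}\label{psi}
We have $\|f_q\|^2\ll(q+1)^3$ for all $q$, and $\psi_q=0$ for odd $q$. Moreover,
\[
\psi_2=-\tfrac12|u|^2+\tfrac16|A|^2,\qquad
\psi_4=\tfrac18|u|^4-\tfrac1{12}|u|^2|A|^2+\tfrac1{40}|A|^4-\tfrac1{30}\tr\big((A^TA)^2\big).
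\]
\end{Lem}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{The argument}
\subsubsection{Rescaling and the mean}
Fix $\ell$. Put $k=\sqrt{E_n/3}>3$ and dilate the torus to $\TT=\R^3/k\Z^3$. From now on,
$a_\lambda\in\C^\ell$ is the vector of the $\lambda$-th coefficients of the $\ell$ waves.
Let $\mathscr E$ be the Euclidean space of maps $h:\TT\to\R^\ell$ of the form
\begin{equation}\label{h}
h(x)=\Nn^{-1/2}\sum_{\lambda\in\Lambda_n}b_\lambda e^{i\sqrt3\,\omega_\lambda\cdot x},
\qquad b_{-\lambda}=\overline{b_\lambda}\in\C^\ell,
\end{equation}
with squared norm $\sum_\lambda|b_\lambda|^2$. The dilated field
$\bT(x)=(T_n^{(1)},\dots,T_n^{(\ell)})(x/k)$ corresponds to $b_\lambda=a_\lambda$. It is
stationary, and it is a standard Gaussian vector of $\mathscr E$. Since $\Lambda_n$ is
invariant under permutations and sign changes of coordinates,
\begin{equation}\label{iso}
\Nn^{-1}\sum_\lambda\omega_\lambda\omega_\lambda^T=\tfrac13\Id_3 .
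\end{equation}
Hence $Y(x)=(\bT(x),\nabla\bT(x))$ is a standard Gaussian vector of
$\R^\ell\times\R^{\ell\times3}$ for each $x$.

For $B$ a ball in $\TT$, or $B=\TT$, consider the normalised nodal density
\[
\D(B;\bT)=\frac{\Hd_{3-\ell}(\bT^{-1}(0)\cap B)}{m_\ell\Leb(B)},
\]
also written $\D(B)$. The vectors $\bT(x)$ and $\nabla\bT(x)$ are independent. So
\eqref{KR}, applied to $W=\bT+h$, gives
\begin{equation}\label{shift}
\E[\D(B;\bT+h)]=\fint_B\psi\big(h(x),\nabla h(x)\big)\,dx\qquad(h\in\mathscr E).
\end{equation}
In particular, $\E[\D(B)]=1$. By scaling,
\begin{equation}\label{LD}
L_n^{(\ell)}=m_\ell\,(E_n/3)^{\ell/2}\,\D(\TT).
\end{equation}
Together with \eqref{m}, this proves part (i) of the theorem.

\subsubsection{The chaos expansion}
The following bound is proved in Appendix \ref{appB}.

\begin{Lem}\label{local}
If $B\subset\TT$ is a ball of radius at most $1/4$, then
$\E[\Hd_{3-\ell}(\bT^{-1}(0)\cap B)^2]\ll1$, uniformly in $n\in S_3$.
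\end{Lem}

\begin{Prop}\label{chaos}
Let $B$ be a ball or $\TT$. Then $\D(B)$ is square-integrable, and
\begin{equation}\label{proj}
\proj_q\D(B)=\fint_Bf_q(Y(x))\,dx\qquad(q\ge0).
\end{equation}
The odd projections vanish, and $\proj_2\D(\TT)=0$.
\end{Prop}

\begin{proof}
Square-integrability follows from Lemma \ref{local}, by covering $B$ with finitely many
small balls. The part of degree $q$ of \eqref{shift} is the polynomial
$h\mapsto\fint_B\psi_q(h,\nabla h)$. So (W1), and (W2) with $\pi h=(h(x),\nabla h(x))$,
give \eqref{proj}. By Lemma \ref{psi}, this polynomial is zero for odd $q$. It is also zero
for $q=2$ and $B=\TT$, because $\fint_\TT|\nabla h|^2=3\fint_\TT|h|^2$ by Parseval's identity.
\end{proof}

\subsubsection{The fourth chaos}
The next proposition is proved in Section \ref{fourth}.

\begin{Prop}\label{four}
We have $\frac{\Nn}2\proj_4\D(\TT)\Law\Xi_\ell$, with convergence of the variances.
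\end{Prop}

\subsubsection{The higher chaoses}
\begin{Prop}\label{tail}
We have $\sum_{q\ge6}\Var[\proj_q\D(\TT)]\ll\Nn^{-6}\card\mathcal C_n(6)$.
\end{Prop}

\begin{proof}
Let $\rho(z)$ be the operator norm of $\E[Y(z)Y(0)^T]$. Each entry of this matrix has the
form $\Nn^{-1}\sum_\lambda\beta_\lambda e^{i\sqrt3\,\omega_\lambda\cdot z}$ with
$|\beta_\lambda|\le3$. Expanding the sixth powers of the entries gives
\begin{equation}\label{rho}
\fint_\TT\rho^6\ll\Nn^{-6}\card\mathcal C_n(6).
\end{equation}
Also, $\rho$ is Lipschitz with an absolute constant. Fix an absolute $\delta\in(0,1/4]$
such that $\rho$ oscillates by at most $1/4$ on every ball of radius $2\delta$. Let $B$ be
the ball of radius $\delta$ centred at $0$, and set
\[
F_q(z)=\proj_q\D(z+B)=\fint_Bf_q(Y(z+x))\,dx .
\]
We claim that, for every $z\in\TT$,
\begin{equation}\label{claim}
\sum_{q\ge6}\big|\E[F_q(z)F_q(0)]\big|\ll\fint_B\fint_B\rho(z+x-y)^6\,dx\,dy .
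\end{equation}

Suppose first that $\rho\le1/2$ on $z+2B$. By (W3), the left side is at most the double
average on the right times $\sum_{q\ge6}2^{6-q}\|f_q\|^2$. This series is $O(1)$ by Lemma
\ref{psi}.

Otherwise $\rho\ge1/4$ throughout $z+2B$, so the double average is at least $4^{-6}$. By
Cauchy--Schwarz and stationarity, the left side is at most
$\sum_q\E[F_q(0)^2]=\E[\D(B)^2]$. This is $O(1)$ by Lemma \ref{local}, and \eqref{claim} is proved.

Finally, \eqref{proj} gives $\proj_q\D(\TT)=\fint_\TT F_q(z)\,dz$. By stationarity, its
variance is $\fint_\TT\E[F_q(z)F_q(0)]\,dz$. Averaging \eqref{claim} over $z$ and using
\eqref{rho} completes the proof.
\end{proof}

\subsubsection{Conclusion of the proof}
By Propositions \ref{chaos} and \ref{tail} and by (A2),
\[
\Nn\big(\D(\TT)-1-\proj_4\D(\TT)\big)\longrightarrow0\quad\text{in }L^2 .
\]
In view of \eqref{LD}, Proposition \ref{four} now gives \eqref{goal}, and hence parts (ii)
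and (iii). \qed

\subsection{Study of the fourth chaos}\label{fourth}
\subsubsection{A single Fourier sum}
By (W1) and \eqref{shift}, $\proj_4\D(\TT)=\wick R(\bT)$, where
$R(h)=\fint_\TT\psi_4(h,\nabla h)$. For $h$ as in \eqref{h},
\begin{align*}
|h|^2&=\frac1{\Nn}\sum_{\lambda,\mu}(b_\lambda\cdot b_\mu)\,
e^{i\sqrt3(\omega_\lambda+\omega_\mu)\cdot x},\\
(\nabla h)^T\nabla h&=-\frac3{\Nn}\sum_{\lambda,\mu}(b_\lambda\cdot b_\mu)\,
\omega_\lambda\omega_\mu^T\,e^{i\sqrt3(\omega_\lambda+\omega_\mu)\cdot x}.
\end{align*}
Insert these in $\psi_4$ and integrate. Only quadruples
$(\lambda_1,\dots,\lambda_4)\in\mathcal C_n(4)$ survive. For such a quadruple, we can set
\[
s=\omega_{\lambda_1}\cdot\omega_{\lambda_2}=\omega_{\lambda_3}\cdot\omega_{\lambda_4},\qquad
t=\omega_{\lambda_2}\cdot\omega_{\lambda_3}=\omega_{\lambda_4}\cdot\omega_{\lambda_1}.
\]
The four terms $|h|^4$, $|h|^2|\nabla h|^2$, $|\nabla h|^4$ and
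$\tr(((\nabla h)^T\nabla h)^2)$ contribute the factors $1$, $-3s$, $9s^2$ and $9t^2$. Thus
\begin{equation}\label{R}
R(h)=\frac1{\Nn^2}\sum_{\mathcal C_n(4)}K(s,t)\,
(b_{\lambda_1}\cdot b_{\lambda_2})(b_{\lambda_3}\cdot b_{\lambda_4}),\qquad
K(s,t)=\frac18+\frac s4+\frac{9s^2}{40}-\frac{3t^2}{10}.
\end{equation}

\subsubsection{Reduction to a quadratic form}
The set $\mathcal C_n(4)$ contains the three disjoint families
\[
(\lambda,-\lambda,\mu,-\mu),\qquad(\lambda,-\mu,-\lambda,\mu),\qquad(\lambda,-\mu,\mu,-\lambda),
\qquad\mu\ne\pm\lambda .
\]
The other quadruples are those of $\mathcal X_n(4)$, and $O(\Nn)$ quadruples with all
entries equal up to sign. By (A2), their number is $o(\Nn^2)$. The Wick polynomial of each
summand in \eqref{R} has bounded $L^2$ norm. Two of them are orthogonal unless their
quadruples give the same set $\{\pm\lambda_1,\dots,\pm\lambda_4\}$, so each is orthogonal
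to all but $O(1)$ of the others. Hence these other quadruples contribute $o(\Nn^{-1})$ to
$\wick R(\bT)$ in $L^2$.

We turn to the three families. Let $c=\omega_\lambda\cdot\omega_\mu$, and let $P_1(c)=c$
and $P_2(c)=(3c^2-1)/2$ be the Legendre polynomials. The first family gives
$|b_\lambda|^2|b_\mu|^2$ with weight
\[
K(-1,-c)=\tfrac1{10}-\tfrac3{10}c^2=-\tfrac15P_2(c).
\]
The other two both give $\tr(b_\lambda b_\lambda^*\,b_\mu b_\mu^*)$, with total weight
\[
K(-c,c)+K(-c,-1)=-\tfrac1{20}-\tfrac12c+\tfrac3{20}c^2=\tfrac1{10}P_2(c)-\tfrac12P_1(c).
\]
Since $\mu\neq\pm\lambda$, (W2) shows that passing to the Wick polynomial and evaluating at
$\bT$ replaces $b_\lambda b_\lambda^*$ by the centred Hermitian matrix
\[
\Theta_\lambda=a_\lambda a_\lambda^*-\Id_\ell ,
\]
and likewise for $\mu$. Therefore, up to an error that tends to $0$ in $L^2$,
$\frac{\Nn}2\proj_4\D(\TT)$ equals
\begin{equation}\label{off}
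\frac1{2\Nn}\sum_{\mu\ne\pm\lambda}\Big\{\big(\tfrac1{10}P_2(c)-\tfrac12P_1(c)\big)
\tr(\Theta_\lambda\Theta_\mu)-\tfrac15P_2(c)\,\tr\Theta_\lambda\,\tr\Theta_\mu\Big\}.
\end{equation}
Let $Q_n$ be the same expression summed over all pairs $(\lambda,\mu)$. The added terms
make up $\Nn^{-1}$ times a sum of $\Nn/2$ independent variables of bounded variance. As
\eqref{off} is centred, we obtain
\begin{equation}\label{Q}
\tfrac{\Nn}2\proj_4\D(\TT)-\big(Q_n-\E[Q_n]\big)\longrightarrow0\quad\text{in }L^2 .
\end{equation}

Let $u_1,u_2,u_3$ and $v_1,\dots,v_5$ be real spherical harmonics of degrees $1$ and $2$,
orthonormal for the uniform probability measure on $S^2$. The addition theorem states that
\[
\sum_ju_j(\omega)u_j(\omega')=3P_1(\omega\cdot\omega'),\qquad
\sum_jv_j(\omega)v_j(\omega')=5P_2(\omega\cdot\omega').
\]
Hence
\begin{equation}\label{QUV}
Q_n=\frac1{50}\sum_{j=1}^5\big(|V_j|^2-2(\tr V_j)^2\big)-\frac16\sum_{j=1}^3|U_j|^2,
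\end{equation}
where $|M|^2=\tr(M^2)$ for Hermitian $M$, and
\[
U_j=\frac1{\sqrt{2\Nn}}\sum_\lambda u_j(\omega_\lambda)\Theta_\lambda,\qquad
V_j=\frac1{\sqrt{2\Nn}}\sum_\lambda v_j(\omega_\lambda)\Theta_\lambda .
\]

\subsubsection{Proof of Proposition \ref{four}}
The Hermitian $\ell\times\ell$ matrices form a real Euclidean space. It is the orthogonal
sum of the space $\mathscr S$ of real symmetric matrices, of dimension $p+\ell$, and the
space $\mathscr A$ of purely imaginary Hermitian matrices, of dimension $p=\ell(\ell-1)/2$.
On this space $\Theta_\lambda$ has identity covariance. Indeed, the law of $a_\lambda$ is
unitarily invariant, so diagonalising a Hermitian $M$ gives
$\Var[a_\lambda^*Ma_\lambda]=\tr(M^2)$.

Let $\Lambda_n^+$ contain one point of each pair $\pm\lambda$. We have
$\Theta_{-\lambda}=\overline{\Theta_\lambda}$, the $u_j$ are odd, and the $v_j$ are even. Thus
\[
U_j=\sqrt{\frac2{\Nn}}\sum_{\lambda\in\Lambda_n^+}u_j(\omega_\lambda)\,
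i\operatorname{Im}\Theta_\lambda\in\mathscr A,\qquad
V_j=\sqrt{\frac2{\Nn}}\sum_{\lambda\in\Lambda_n^+}v_j(\omega_\lambda)\,
\operatorname{Re}\Theta_\lambda\in\mathscr S .
\]
So $(U_1,U_2,U_3,V_1,\dots,V_5)$ is a normalised sum of independent centred vectors whose
moments of each order are bounded. By (A1), its covariance tends to the identity of
$\mathscr A^3\oplus\mathscr S^5$. By Lyapunov's central limit theorem, it converges in law
to a standard Gaussian vector of that space. Its eighth moments are bounded, so the mean
and variance of $Q_n$ converge as well.

On $\mathscr S$, the quadratic form $|V|^2-2(\tr V)^2$ has eigenvalue $1-2\ell$ in the
direction of $\Id_\ell$. It has eigenvalue $1$ on the traceless matrices, a space of
dimension $p+\ell-1$. By \eqref{QUV}, $Q_n-\E[Q_n]$ therefore converges in law to the
variable $\Xi_\ell$ of \eqref{Xi}, with convergence of the variances. The proposition
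follows from \eqref{Q}. \qed

\appendix
\section{Taylor coefficients of $\psi$: proof of Lemma \ref{psi}}\label{appA}
\underline{\textit{Growth.}}
Write $e^{-|u|^2/2}=\sum_\beta d_\beta u^\beta$ and $g(A)=\sum_\gamma c_\gamma A^\gamma$.
Since $(2j)!/(2^jj!)^2\le1$, we have $\beta!\,d_\beta^2\le1$. By (W1),
$\sum_\gamma\gamma!\,c_\gamma^2=\E[\Phi(X)^2]/\E[\Phi(X)]^2<\infty$. Therefore
\[
\|f_q\|^2=\sum_{|\beta|+|\gamma|=q}\beta!\,d_\beta^2\;\gamma!\,c_\gamma^2
\ll\card\{\beta:|\beta|\le q\}\le(q+1)^3 .
\]

\noindent\underline{\textit{Low degrees.}}
The function $g$, and hence each of its homogeneous Taylor terms $g_q$, is invariant under
multiplication of $A$ by orthogonal matrices on either side. By the singular value
decomposition, $g_q$ is a polynomial in the singular values of $A$ that is symmetric and
even in each of them. So $g_q=0$ for odd $q$, and
\[
g_0=1,\qquad g_2=\kappa|A|^2,\qquad g_4=a|A|^4+b\tr\big((A^TA)^2\big)
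\]
for some constants $\kappa,a,b$.

Let $A_1$ be the first row of $A$, and let $A'$ consist of the other rows. Let $\nabla_1$
and $\Delta_1$ act on $A_1$. As a function of $A_1$, $\Phi$ is a seminorm, so
$A_1\cdot\nabla_1\Phi=\Phi$ almost everywhere. Evaluate this identity at $X+A$ and take
expectations. Differentiating the Gaussian density gives
$\E[X_{1j}F(X+A)]=\partial_{A_{1j}}\E[F(X+A)]$ for any $F$ of polynomial growth. We obtain
\[
\Delta_1g+A_1\cdot\nabla_1g=g .
\]
In degree $0$ this reads $\Delta_1g_2=1$, so $\kappa=\frac16$. In degree $2$ it reads
$\Delta_1g_4=\frac16(|A'|^2-|A_1|^2)$. Since $\tr((A^TA)^2)=\sum_{i,j}(A_i\cdot A_j)^2$,
where the $A_i$ are the rows,
\[
\Delta_1|A|^4=20|A_1|^2+12|A'|^2,\qquad
\Delta_1\tr\big((A^TA)^2\big)=20|A_1|^2+4|A'|^2 .
\]
Thus $20(a+b)=-\frac16$ and, if $\ell\ge2$, $12a+4b=\frac16$. The solution is
$a=\frac1{40}$, $b=-\frac1{30}$. For $\ell=1$ the two quartic invariants coincide and only
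$a+b$ matters, so the same values serve. Multiplying by
$e^{-|u|^2/2}=1-\frac12|u|^2+\frac18|u|^4-\cdots$ gives the stated formulas. \qed

\section{A local second moment: proof of Lemma \ref{local}}\label{appB}
The map $(h,x)\mapsto h(x)$ is a submersion $\mathscr E\times\TT\to\R^\ell$. By parametric
transversality, $\bT^{-1}(0)$ is almost surely a smooth compact submanifold of dimension
$3-\ell$. We may take $B$ open. Put $M=\Hd_{3-\ell}(\bT^{-1}(0)\cap B)$. On
$\{(x,y)\in B^2:x\ne y\}$, the zero set of $W(x,y)=(\bT(x),\bT(y))$ then has
$\Hd_{6-2\ell}$-measure $M^2$ if $\ell\le2$, and $M^2-M$ if $\ell=3$. Since $\E[M]\ll1$, it
suffices to bound the right side of \eqref{KR} for this field $W$.

Put $z=y-x$, so that $0<|z|\le\frac12$. Each component of $\bT$ has covariance
$r(z)=\Nn^{-1}\sum_\lambda\cos(\sqrt3\,\omega_\lambda\cdot z)$. Since
$0\le\cos\theta\le1-\theta^2/3$ for $|\theta|\le1$, \eqref{iso} gives
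$0\le r(z)\le1-|z|^2/3$. So $W(x,y)$ has a density, and
\[
p_{W(x,y)}(0)=(2\pi)^{-\ell}(1-r(z)^2)^{-\ell/2}\ll|z|^{-\ell}.
\]

Let $\E_0$ denote expectation conditional on $\bT(x)=\bT(y)=0$. Under this conditioning,
$\bT$ is still centred Gaussian, and the variance of any linear functional of $\bT$ does
not increase. Hence $\E_0[\Phi(\nabla\bT(x))^2]\ll1$.

For $\ell=3$ we need more. Let $e=z/|z|$. Under the conditioning, $\partial_e\bT(x)$
coincides with
\[
\partial_e\bT(x)-\frac{\bT(y)-\bT(x)}{|z|}=-|z|\int_0^1(1-\theta)\,\partial_e^2\bT(x+\theta z)\,d\theta .
\]
The unconditional second moment of this vector is $O(|z|^2)$, because each component of
$\partial_e^2\bT$ has variance at most $9$. Hadamard's inequality gives
$\Phi(\nabla\bT)\le|\partial_e\bT|\,|\nabla\bT|^2$. Higher moments of a centred Gaussian
vector are controlled by its second moment, so Cauchy--Schwarz yields
$\E_0[\Phi(\nabla\bT(x))^2]\ll|z|^2$.

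The same bounds hold at $y$, and $\Phi(\nabla W)=\Phi(\nabla\bT(x))\,\Phi(\nabla\bT(y))$.
By Cauchy--Schwarz, the integrand in \eqref{KR} is $O(|z|^{-2})$ for each
$\ell\in\{1,2,3\}$. Its integral over $B^2$ is therefore $O(1)$. \qed

\end{document}
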